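\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\HFh}{\widehat{HF}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uups}{\underline{\upsilon}}
\newcommand{\oups}{\overline{\upsilon}}

\title{On the nonorientable four-ball genus of $L$-space knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Binns, Kang, Simone and Tru\"ol bounded the nonorientable four-ball genus
$\gamma_4$ of an $L$-space knot from below in terms of the middle of its
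Alexander polynomial. We give a short proof of their theorem. In place of
involutive knot Floer homology and maps for nonorientable link cobordisms, it
uses one spin cobordism between closed $3$-manifolds and the conjugation symmetry
of ordinary Heegaard Floer homology. The argument improves the bound for
punctured Klein bottles, and shows for example that $\gamma_4(T_{6,7})=3$.
We also recover their bounds for arbitrary knots.
\end{abstract}
\maketitle

\section{Introduction}

Every knot $K\subset S^3$ bounds a smooth, connected, nonorientable surface in
$B^4$. The least first Betti number of such a surface is the
\emph{nonorientable $4$-ball genus} $\gamma_4(K)$ of Murakami and Yasuhara
\cite{MY}. Batson \cite{Bat} used correction terms to prove that $\gamma_4$ is
unbounded, and further bounds were found by Ozsv\'ath, Stipsicz and Szab\'o
\cite{OSS} and by Golla and Marengon \cite{GM}. Each of these compares a
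Floer-theoretic invariant with the signature.

Binns, Kang, Simone and Tru\"ol \cite{BKST} found a bound of a different kind.
Their proof builds an involutive version of unoriented knot Floer homology. It
then studies how the involution interacts with Fan's maps for nonorientable link
cobordisms \cite{Fan}, using a composition relation of Gong and Marengon
\cite{GoM} and a bypass argument of Juh\'asz and Zemke \cite{JZ}.

In this article we:
\begin{itemize}
\item prove their main lower bound using only the cobordism maps and surgery
formulas of ordinary Heegaard Floer homology;
\item improve it by one for surfaces with first Betti number two;
\item and deduce from the same argument their inequalities for arbitrary knots.
\end{itemize}

All surfaces below are smooth, connected and properly embedded. We set
\[
\eps(h)=0\ \text{ for } h\le 2,\qquad \eps(h)=1\ \text{ for } h\ge 3.
\]

\begin{thm}\label{thm:main}
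Let $K$ be an $L$-space knot whose symmetrized Alexander polynomial has constant
term $-1$, and let $t^k$ be its lowest term of positive degree. If $K$ bounds a
nonorientable surface in $B^4$ with first Betti number $h$, then
\[
k\le h+\eps(h).
\]
In particular $k-1\le\gamma_4(K)$, and $k=1$ if $K$ bounds a M\"obius band.
\end{thm}

\begin{rem}
The last sentence is \cite[Theorem 1.1]{BKST}. To our knowledge the case $h=2$,
where that theorem gives $k\le3$, is new. The term $\eps(h)$ cannot be dropped
for any $h\ge3$, by the examples in \cite[Proposition 1.6]{BKST}.
\end{rem}

The case $h=2$ settles two families of torus knots for which \cite{BKST} gives
$\gamma_4\in\{2,3\}$; see also \cite[Theorem 1.2]{FGMP}.

\begin{cor}\label{cor:torus}
We have $\gamma_4(T_{6,q})=3$ for positive $q\equiv7\pmod{12}$, and
$\gamma_4(T_{7,q})=3$ for positive $q\equiv6\pmod{14}$.
\end{cor}

\subsection{Classes fixed by conjugation}

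Theorem \ref{thm:main} comes from the following statement about arbitrary knots.
For odd $M$, we write $\s_0$ for the unique self-conjugate spin$^c$ structure on
$S^3_{\pm M}(K)$. We grade $HF^-$ so that the generator of $HF^-(S^3)$ has
degree $0$.

\begin{thm}\label{thm:fixed}
Let $K$ bound a nonorientable surface in $B^4$ with first Betti number $h$ and
normal Euler number $e$, and let $M\ge |e|+2h+2g(K)$ be odd. Then
$HF^-(S^3_{-M}(K),\s_0)$ contains a homogeneous nontorsion class that is fixed
by conjugation and has degree at least
\[
\frac{1-M}{4}+\frac e4-\frac h2-\eps(h).
\]
\end{thm}

Here is the idea. Cap off the surface in the trace of the surgery. Its exterior
is a negative semidefinite cobordism from a circle bundle to $S^3_{-M}(K)$, and
this cobordism is \emph{spin}. The image of the cobordism map is therefore
preserved by conjugation. In a suitable degree the image is a line, and over
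$\Z/2$ a preserved line is fixed.

This cobordism is the one used by Golla and Marengon \cite{GM}, following Batson
\cite{Bat} and Levine, Ruberman and Strle \cite{LRS}. Those papers extract only
correction terms from it. The idea of measuring fixed nontorsion classes is due
to Hendricks and Manolescu \cite{HM}, and the idea of applying it to $\gamma_4$
is due to \cite{BKST}. What we add is the use of the spin structure, together
with the dimension count. The count does the job of the bypass argument of
\cite{JZ}.

\subsection{Bounds for arbitrary knots}

In \cite{BKST}, Theorem \ref{thm:main} is deduced from bounds on the involutive
upsilon invariants $\oups$ and $\uups$ of Hogancamp and Livingston \cite{HL}. We
do not need these bounds, but they also follow from Theorem \ref{thm:fixed}.

\begin{thm}[{\cite[Theorems 1.15 and 1.16]{BKST}}]\label{thm:upsilon}
For every knot $K$, the differences $\oups(K)-\upsilon(K)$ and
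$\upsilon(K)-\uups(K)$ are at most $\gamma_4(K)+1$, and
$\oups(K)-\uups(K)\le\gamma_4(K)+2$. If $K$ bounds a M\"obius band, then
$\oups(K)-\uups(K)\le1$.
\end{thm}

\subsection*{Organization}
Section \ref{sec:background} lists the standard results that we use. Section
\ref{sec:bundles} contains one calculation for circle bundles. Section
\ref{sec:proof} proves Theorems \ref{thm:fixed} and \ref{thm:main} and Corollary
\ref{cor:torus}. Section \ref{sec:upsilon}, on which nothing else depends,
proves Theorem \ref{thm:upsilon}.

\section{Background on Heegaard Floer homology and circle bundles}
\label{sec:background}

We use coefficients in $\F=\Z/2$. A subscript on a Floer group denotes a degree,
and a class is \emph{nontorsion} if no power of $U$ kills it.

\subsection{Cobordism maps}\label{sub:maps}
A spin$^c$ cobordism $(W,\s)$ whose ends are torsion induces $U$-equivariant
maps $F_{W,\s}$ of degree
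\[
\tfrac14\big(c_1(\s)^2-2\chi(W)-3\sigma(W)\big).
\]
The conjugation isomorphisms $J\colon HF^-(Y,\ft)\to HF^-(Y,\bar\ft)$ satisfy
$J\circ F_{W,\s}=F_{W,\bar\s}\circ J$. If a class $\gamma$ in the first homology
of the incoming end vanishes in $H_1(W)$, then $F_{W,\s}(\gamma\cdot x)=0$ for
all $x$. See \cite[Sections 3 and 7]{OS06}.

If the triple cup product of $Q$ vanishes, then $HF^\infty(Q)$ is
\emph{standard} (\cite{Lid}, \cite[Theorem 3.2]{LR}). This means that for each
torsion $\ft$,
\begin{equation}\label{eq:standard}
HF^\infty(Q,\ft)\cong\Lambda^*H^1(Q;\Z)\otimes\F[U,U^{-1}]
\end{equation}
as relatively graded modules, where $H_1(Q)$ acts by contraction, with degree
$-1$. The quotient of \eqref{eq:standard} by the image of the $H_1(Q)$-action is
then a single copy of $\F[U,U^{-1}]$. We use the following case of the
nonvanishing theorem for negative semidefinite cobordisms.

\begin{lem}[{\cite[Section 9]{OS03}, \cite[Theorem 4.4]{LR}}]\label{lem:nonzero}
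Let $W$ be a cobordism from a manifold $Q$ with standard $HF^\infty$ to a
rational homology sphere, with $H_1(W)=0$ and $b_2^+(W)=0$. If $\s|_Q$ is
torsion, then $F_{W,\s}$ is nonzero on $HF^\infty$.
\end{lem}

\subsection{Surgeries}\label{sub:surgery}
Write $\overline K$ for the mirror of $K$. Let $X$ be the trace of $(-M)$-surgery
on $K$, with $M>0$ odd, and let $a$ generate $H^2(X)$, so that $a^2=-1/M$. The
formula of Ni and Wu \cite[Proposition 1.6]{NW}, with the orientation reversed,
reads
\begin{equation}\label{eq:niwu}
d\big(S^3_{-M}(K),\s_0+ia\big)=\frac{1-M}{4}+i-\frac{i^2}{M}+2V_i(\overline K),
\qquad 0\le i\le M/2 .
\end{equation}
Here $d$ is the top degree of a nontorsion class in $HF^-$.

If $M\ge 2g(K)$, the mapping cone formula for $HF^-(S^3_{-M}(K),\s_0)$ truncates
to the cone of
\begin{equation}\label{eq:cone}
A_0\longrightarrow B_0\oplus B_{-M}.
\end{equation}
Each $B$ is a copy of $CF^-(S^3)$. The inclusions of $B_0$ and $B_{-M}$ into the
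cone induce the maps $F_{X,\ft_\pm}$ from $HF^-(S^3)$, where $\ft_\pm$ are the
two conjugate spin$^c$ structures with $c_1=\pm Ma$. See
\cite[Theorem 1.1]{OS08}, and \cite[Theorem 1.1 and Section 14]{MO} for the minus
version.

If $K$ is an $L$-space knot, then $H_*(A_0)\cong\F[U]$, and both components of
\eqref{eq:cone} induce multiplication by $U^{V_0(K)}$. Moreover, if
$\Delta_K(t)=\sum_j a_jt^j$, then
\begin{equation}\label{eq:torsion}
V_i(K)=\sum_{j\ge1}j\,a_{i+j}\qquad(i\ge0);
\end{equation}
see \cite[Section 7]{OS03} and \cite{OS05}.

\subsection{Circle bundles}\label{sub:bundles}
Let $P_{h,n}$ be the oriented disk bundle with Euler number $n$ over
$\#^h\mathbb{RP}^2$, and let $Q_{h,n}=\partial P_{h,n}$. By
\cite[Lemma 2.1]{LRS}, $H_1(Q_{h,n})$ has rank $h-1$ and its torsion subgroup has
order four. So there are four torsion spin$^c$ structures. Every class in
$H^1(Q_{h,n};\Z)$ is pulled back from the base, so $HF^\infty(Q_{h,n})$ is
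standard.

For $n\ne0$ the manifold $Q_{1,n}$ is spherical, and hence an $L$-space
\cite[Proposition 2.3]{OS05}. Its correction terms are
\begin{equation}\label{eq:prism}
0,\quad 0,\quad \frac{n+2}{4},\quad\frac{n-2}{4}.
\end{equation}
The first two belong to the spin$^c$ structures that extend over the rational
ball $P_{1,n}$. For the other two, see \cite[Theorem 5.1]{LRS}.

Finally, the normal Euler number of a surface $F\subset B^4$ bounded by $K$ is
$e=-\operatorname{lk}(K,K')$, where $K'$ is the push-off of $K$ along a nowhere
zero normal field on $F$. It changes sign under mirroring.

\section{Calculations: circle bundles over nonorientable surfaces}
\label{sec:bundles}

We need only one fact about $Q_{h,n}$. It is closely related to the computation
of correction terms in \cite[Section 5]{LRS}, and it follows from the case $h=1$
by an exact triangle.

\begin{lem}\label{lem:bundle}
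Suppose that $n+2h\le0$, and let $\ft$ be a torsion spin$^c$ structure on
$Q_{h,n}$. Then $HF^-_j(Q_{h,n},\ft)\to HF^\infty_j(Q_{h,n},\ft)$ is an
isomorphism for all $j<\frac{n-2}{4}+2$.
\end{lem}

\begin{proof}
We first prove two claims by induction on $h$:
\begin{enumerate}
\item[(a)] $\dim\HFh(Q_{h,n})\le 2^{h+1}$;
\item[(b)] for torsion $\ft$, the group $\HFh(Q_{h,n},\ft)$ is supported in
degrees at least $\frac{n-2}{4}$.
\end{enumerate}
For $h=1$ they follow from \eqref{eq:prism}. Let $h\ge2$.

Take a boundary connected sum of $h$ unknotted M\"obius bands in $S^3$, each with
one right-handed half twist. Its boundary is an unknot $O$, on which it induces
the framing $2h$. Let $c_i$ be a small circle around the $i$th band. The usual
diagram of $P_{h,n}$ \cite[Section 6.2]{GS} presents $Q_{h,n}$ as surgery with
coefficient $0$ on each $c_i$ and coefficient $n+2h$ on $O$.

Erasing $c_h$ lets us untwist the last band, and leaves the diagram of
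$Q_{h-1,n+2}$. Giving $c_h$ the coefficient $1$ and blowing it down reverses the
half twist in that band and lowers the coefficient of $O$ by $4$. This leaves
the diagram of $Q_{h-1,n-2}$. So the surgery exact triangle
\cite[Section 9]{OS04} contains
\[
\HFh(Q_{h-1,n+2})\xrightarrow{\ f\ }\HFh(Q_{h,n})\xrightarrow{\ f'\ }
\HFh(Q_{h-1,n-2}),
\]
where $f$ and $f'$ are the maps of two $2$-handle cobordisms, summed over
spin$^c$ structures. The inductive hypothesis applies to both outer terms, and
(a) follows.

Let $Z$ be either cobordism. Its end $Q_{h,n}$ has larger $b_1$ than its other
end. Seen from $Q_{h,n}$, the handle is therefore attached along a curve of
infinite order in homology, so $H_2(Z)$ is carried by $Q_{h,n}$. It follows that
$\sigma(Z)=0$, and that a spin$^c$ structure on $Z$ which is torsion on $Q_{h,n}$
has torsion $c_1$. Such a structure is torsion on the other end too, and its map
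has degree $-\frac12$.

Now let $0\ne z\in\HFh_j(Q_{h,n},\ft)$. If $f'(z)\ne0$, then
$j-\frac12\ge\frac{n-4}{4}$ by induction. Otherwise $z$ lies in the image of $f$,
and $j+\frac12\ge\frac n4$ by induction. Either way $j\ge\frac{n-2}{4}$, which
proves (b).

For each of the four torsion structures, $HF^-(Q_{h,n},\ft)$ has rank $2^{h-1}$
by \eqref{eq:standard}. These ranks already account for $2^{h+1}$ dimensions of
$\HFh$, and a $U$-torsion summand would contribute two more. So by (a) the module
$HF^-(Q_{h,n},\ft)$ is free. By (b) it has a homogeneous basis in degrees at
least $\frac{n-2}{4}$. Hence it injects into $HF^\infty$, and negative powers of
$U$ times basis elements occur only in degrees at least $\frac{n-2}{4}+2$.
\end{proof}

\section{Conjugation obstruction and genus bounds from the surface exterior}
\label{sec:proof}

Let $K$, $h$, $e$ and $M$ be as in Theorem \ref{thm:fixed}. Let $X$ be the trace
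of $(-M)$-surgery on $K$, and put $Y=\partial X$. Capping off the surface with
the core of the $2$-handle gives a closed surface $\widehat F\subset X$ with
Euler number $n=e-M$. Note that $n+2h\le0$. Let $P\cong P_{h,n}$ be a tubular
neighborhood of $\widehat F$. Then $W=X\setminus\operatorname{int}P$ is a
cobordism from $Q=Q_{h,n}$ to $Y$.

\begin{lem}\label{lem:W}
The cobordism $W$ is spin, with $H_1(W)=0$, $b_2^+(W)=0$, $\sigma(W)=-1$ and
$\chi(W)=h$.
\end{lem}

\begin{proof}
The surface $\widehat F$ meets the cocore once, so it generates $H_2(X;\Z/2)$.
The generator of $H_2(X)$ has odd square $-M$, and thus meets $\widehat F$ an odd
number of times. This has two consequences. First, $H_2(X)\to H_2(X,W)\cong\Z/2$
is onto, so $H_1(W)=0$. Second, the mod $2$ Thom class of $\widehat F$ maps to
$w_2(X)$, so $w_2(W)=0$. The rest holds because $X$ is negative definite,
$\sigma(P)=0$ and $\chi(W)=2-(2-h)$.
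\end{proof}

Let $\s$ be the spin$^c$ structure on $W$ induced by its spin structure, and put
$\lambda=\frac{n-2}{4}$. The map $F_{W,\s}$ has degree $\frac{3-2h}{4}$, and
\begin{equation}\label{eq:shift}
\lambda+\frac{3-2h}{4}=\frac{1-M}{4}+\frac e4-\frac h2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Write $\cH=HF^-(Q,\s|_Q)$ and $G=F_{W,\s}\colon\cH\to HF^-(Y,\s_0)$. By Lemma
\ref{lem:nonzero} and $U$-equivariance, the map on $HF^\infty$ is nonzero in
every degree belonging to some coset of $2\Z$. Choose $j$ in this coset with
\[
\lambda-\eps(h)\le j<\lambda+2-\eps(h).
\]
By Lemma \ref{lem:bundle} we have $\cH_j=HF^\infty_j(Q,\s|_Q)$, so $G(\cH_j)$
contains a nontorsion class $y$.

We claim that $G(\cH_j)$ is one-dimensional. If $h\le2$, then $b_1(Q)\le1$, and
$\dim\cH_j\le1$ by \eqref{eq:standard}. Suppose that $h\ge3$. Since $H_1(W)=0$,
the restriction of $G$ to $\cH_j$ factors through
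\[
\cH_j\big/\big(H_1(Q)\cdot\cH_{j+1}\big).
\]
Now $j+1<\lambda+2$, so Lemma \ref{lem:bundle} identifies this with the
corresponding quotient of $HF^\infty_j(Q,\s|_Q)$. That quotient has dimension at
most one by \eqref{eq:standard}, and the claim follows.

Since $\bar\s=\s$, we have $J\circ G=G\circ J$. So $J$ preserves
$G(\cH_j)=\{0,y\}$, and $Jy=y$. By \eqref{eq:shift}, the degree of $y$ is as
required.
\end{proof}

Other spin$^c$ structures on $W$ give the inequality of Golla and Marengon. We
include the short proof.

\begin{lem}[{\cite[Section 5]{GM}}]\label{lem:GM}
For $0\le i\le g(K)$ we have $\frac e4-\frac h2\le i+2V_i(\overline K)$.
\end{lem}

\begin{proof}
The structure $\s+ia|_W$ is torsion on $Q$, because $H^2(P)$ is finite. It has
$c_1^2=-4i^2/M$. By Lemmas \ref{lem:nonzero} and \ref{lem:bundle}, its map sends
some class of degree at least $\lambda$ to a nontorsion class. So
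\eqref{eq:shift} gives
\[
d(Y,\s_0+ia)\ge\frac{1-M}{4}+\frac e4-\frac h2-\frac{i^2}{M}.
\]
Compare this with \eqref{eq:niwu}.
\end{proof}

For an $L$-space knot, the classes fixed by conjugation are easy to locate.

\begin{lem}\label{lem:Lspace}
If $K$ is an $L$-space knot, then a homogeneous nontorsion class in
$HF^-(Y,\s_0)$ that is fixed by $J$ has degree at most $\frac{1-M}{4}-2V_0(K)$.
\end{lem}

\begin{proof}
The classes $x_\pm=F_{X,\ft_\pm}(1)$ have degree $\frac{1-M}{4}$, and $J$
exchanges them because $\bar\ft_+=\ft_-$. By Section \ref{sub:surgery}, they
generate $HF^-(Y,\s_0)$ with the single relation
\[
U^{V_0(K)}(x_++x_-)=0.
\]
So the homogeneous nontorsion classes are the $U^ix_\pm$. For $i<V_0(K)$ the
classes $U^ix_+$ and $U^ix_-$ are distinct, and neither is fixed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $e$ be the normal Euler number of the surface. Theorem \ref{thm:fixed} and
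Lemma \ref{lem:Lspace} give
\begin{equation}\label{eq:first}
2V_0(K)\le-\frac e4+\frac h2+\eps(h).
\end{equation}
We have $\Delta_K(1)=1$ and $a_0=-1$, so $\sum_{j>0}a_j=1$. Also
$a_1=\dots=a_{k-1}=0$. By \eqref{eq:torsion}, it follows that
$V_i(K)-V_{i+1}(K)=\sum_{j>i}a_j=1$ for $0\le i<k$. Thus $V_k(K)=V_0(K)-k$.
Lemma \ref{lem:GM}, applied to the mirrored surface with $i=k$, now gives
\begin{equation}\label{eq:second}
-\frac e4-\frac h2\le k+2V_k(K)=2V_0(K)-k.
\end{equation}
Adding \eqref{eq:first} and \eqref{eq:second} yields $k\le h+\eps(h)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:torus}]
Torus knots are $L$-space knots. For the knots in question, the Alexander
polynomial has constant term $-1$ and $k=3$, and three pinch moves give
$\gamma_4\le3$ \cite[Sections 3.3 and 3.4]{BKST}. Theorem \ref{thm:main} rules
out $h\le2$.
\end{proof}

\section{Recovering the involutive upsilon bounds}\label{sec:upsilon}

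The invariants in Theorem \ref{thm:upsilon} are defined by the involution on the
knot Floer complex, so this section has to use that involution. We apply Theorem
\ref{thm:fixed} to $K\#T_{2,2m+1}$. The long staircase of $T_{2,2m+1}$ cuts out
the diagonal half-plane that defines $\upsilon$ in \cite{Liv,HL}.

Let $A$ be a finitely generated free graded complex over a polynomial ring in
one variable, with a homotopy automorphism $\iota$. Suppose that its localization
$A^\infty$ has homology of rank one. Put $A^+=A^\infty/A$. Whenever
$H_j(A^\infty)\neq0$, let $\theta_j\in H_j(A^+)$ be the image of its generator.
By the exact sequence of the cone of $1+\iota$, the upper correction term is
\begin{equation}\label{eq:dbar}
\overline d(A)=\max\{\,j:\theta_j\in(1+\iota_*)H_j(A^+)\,\}.
\end{equation}
Dually, $-\overline d(A)$ is the top degree of a fixed nontorsion class in the
homology of the dual complex; compare \cite[Section 5]{HM}.

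Let $C$ be the knot Floer complex of $K$ over $\F[u,v]$, with $U=uv$ and with
involution $\iota$. We use the $\delta$-grading, in which $u$ and $v$ have degree
$-1$. Let $A_0(K)$ be the part of $C$ in Alexander grading zero, and let
$C'=C/(u+v)$. Then $\oups(K)=\overline d(C')$, and
$\uups(K)=-\oups(\overline K)$ by duality. (In \cite{BKST} the grading is shifted
by $\sigma(K)/2$, which does not affect differences.)

For large odd $M$, the complex $CF^-(S^3_M(K),\s_0)$ with its conjugation is
equivalent to $(A_0(K),\iota)$, shifted in degree by $\frac{M-1}4$
\cite[Theorems 1.5 and 1.6]{HM}. Its dual computes
$HF^-(S^3_{-M}(\overline K),\s_0)$. So Theorem \ref{thm:fixed}, applied to the
mirrored surface, says that
\begin{equation}\label{eq:A0}
\overline d(A_0(K))\le\frac e4+\frac h2+\eps(h).
\end{equation}

\begin{lem}\label{lem:staircase}
If $m$ is large and $m\equiv\oups(K)\pmod2$, then
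$\overline d(A_0(K\#T_{2,2m+1}))=\oups(K)-m$.
\end{lem}

\begin{proof}
The complex $T$ of $T_{2,2m+1}$ has generators $x_0,\dots,x_m$ and
$y_1,\dots,y_m$, with $\partial y_i=ux_{i-1}+vx_i$. Its involution $\iota_T$
reverses the order of both lists. By Zemke's formula \cite[Theorem 1.1]{Zem}, the
connected sum has complex $C\otimes T$ and involution
\[
(1+\Phi\otimes\Psi_T)(\iota\otimes\iota_T).
\]
Here $\Phi$ and $\Psi$ denote the derivatives of a differential with respect to
$u$ and $v$. Write $A$ for the part of $C\otimes T$ in Alexander grading zero.

Define a chain map $\pi\colon C\otimes T\to u^mC'$ by
$\pi(\xi\otimes x_i)=u^m\xi$ and $\pi(\xi\otimes y_i)=0$, where $\xi$ runs
through a homogeneous basis of $C$. Let $E\subset u^mC'$ be spanned by those
$u^c\xi$ with $c\ge m$ for which $c$ has the same parity as the Alexander grading
$\alpha(\xi)$. The other parity spans a complementary subcomplex, and both are
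preserved by $\iota$.

We check that $\pi\colon A\to E$ is a quasi-isomorphism. The assignment
$x_i\mapsto u^iv^{m-i}$ makes $T$ a free resolution of the ideal $(u,v)^m$. So
$C\otimes T\to(u,v)^mC$ is a quasi-isomorphism. If $m\ge|\alpha(\xi)|$ for all
$\xi$, then each $u^c\xi\in E$ comes from exactly one monomial multiple of $\xi$
of Alexander grading zero. Hence setting $v=u$ identifies the Alexander grading
zero part of $(u,v)^mC$ with $E$, as required.

Next we check that $\pi$ intertwines the involutions on $H_*(A^+)$ and
$H_*(E^+)$. We have $\pi\circ(\iota\otimes\iota_T)=\iota\circ\pi$. Also
$\pi\circ(\Phi\otimes\Psi_T)=\pi\circ(\Phi\otimes\Phi_T)$, because
$\pi(\xi\otimes x_i)$ does not depend on $i$. Let $D$ be the $\F$-linear map on
$C\otimes T$ that differentiates coefficients with respect to $u$. Let $\Phi_2$
be the second divided derivative in $u$ of the differential of $C$. The Leibniz
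rule gives $[\partial,D]=\Phi\otimes1+1\otimes\Phi_T$ and
$[\partial,\Phi_2]=\Phi^2$. Therefore
\[
\Phi\otimes\Phi_T=\big[\partial,\ (\Phi\otimes1)D+\Phi_2\otimes1\big].
\]
This null-homotopy extends to the localization and preserves $C\otimes T$, so it
descends to the quotient. Thus $\pi\circ(\Phi\otimes\Psi_T)$ vanishes on
$H_*(A^+)$, and the involutions correspond. By \eqref{eq:dbar} we get
$\overline d(A)=\overline d(E)$.

Finally, $H_*(E^\infty)\cong H_*(A^\infty)$ lies in the even degrees. So the
summand $E$ carries the classes $\theta_j$ of $u^mC'$ with $j$ even. The number
$\overline d(u^mC')=\oups(K)-m$ is even, and hence equals $\overline d(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upsilon}]
Let $K$ bound a nonorientable surface with invariants $(h,e)$. The knot
$T_{2,2m+1}$ bounds a M\"obius band with normal Euler number $-4m-2$. So
$K\#T_{2,2m+1}$ bounds a surface with invariants $(h+1,e-4m-2)$. Apply
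\eqref{eq:A0} to it and use Lemma \ref{lem:staircase}. Doing this for $K$ and for
$\overline K$ gives
\[
\oups(K)\le\frac e4+\frac h2+\eps(h+1),\qquad
\uups(K)\ge\frac e4-\frac h2-\eps(h+1).
\]
Hence $\oups(K)-\uups(K)\le h+2\eps(h+1)$. This is at most $h+2$, and it is at
most $1$ when $h=1$. The remaining two inequalities follow on comparing with
$|\upsilon(K)-\frac e4|\le\frac h2$, which is \cite[Theorem 1.1]{OSS}.
\end{proof}

\end{document}
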